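\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\depth}{\mathrm{depth}}

\title{The Price of a Home Tree: Lower Bounds for Ramsey Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Ramsey tree cover}, every vertex has a home tree that approximates its distances to all other vertices. An ordinary tree cover may use a different tree for each pair. With roughly $n^{1/k}$ trees, both kinds of cover achieve stretch $O(k)$ in $n$-vertex graphs, and the girth conjecture implies that neither can beat $2k-1$.

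We show that home trees cost asymptotically more than three times this bound. Ramsey tree covers of size $n^{1/k+o(1)}$ need stretch at least $\frac{2\pi^2}{3}k-5\approx 6.58k$, even when Steiner points are allowed. In contrast, ordinary covers by $\tilde O(n^{1/k})$ spanning trees achieve stretch $2k-1$, and we prove that $\Omega_k(n^{1/k})$ spanning trees are needed for any stretch below $2k+1$. Both lower bounds are unconditional.

Our main construction also applies to the metric Ramsey problem. For every $D\ge2$ there are $n$-point metric spaces in which any subset that embeds into a tree with distortion $D$ has at most $n^{1-H(2/D)+o(1)}$ points, where $H(x)=\int_0^1\frac{1-u^x}{1-u}\,du$. Hence the optimal distortion constant, which Naor and Tao asked to compute, lies between $\pi^2/3$ and their upper bound $2e$.
\end{abstract}

\section{Introduction}

Ramsey theorems for metric spaces trade the number of points for the quality of an approximation. The subject began with Bourgain, Figiel and Milman \cite{BFM86}. Building on \cite{BLMN05}, Mendel and Naor \cite{MN07} found in every $n$-point metric space a set $M$ of $n^{1-1/k}$ points, together with an ultrametric that preserves all distances from $M$ up to a factor of $O(k)$. Repeating this gives a \emph{Ramsey tree cover}: a collection of $O(kn^{1/k})$ trees in which each point has a \emph{home tree} serving all of its distances. Abraham, Chechik, Elkin, Filtser and Neiman \cite{ACEFN18} built such covers from spanning trees, with stretch $O(k\log\log n)$, and used the home trees for routing with short labels.

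The constant in front of $k$ governs the stretch of the resulting data structures. For the distortion inside $M$ it is $128$ in \cite{MN07}, $8$ in the deterministic construction of \cite{ACEFN18}, and $2e$ in the work of Naor and Tao \cite{NT12}. Less is known in the other direction. A bound of $\Omega(k)$ with an unspecified constant appears in \cite{BLMN05}, and \cite{BFN22} treat Ramsey covers with a constant number of trees. The standard explicit barrier, stretch $2k-1$, assumes Erd\H{o}s' girth conjecture, and it applies equally to covers with no home trees. As far as we know, Ramsey tree covers with stretch $(2+o(1))k$ had not been ruled out.

We rule them out. Our bounds are expressed by the harmonic number of a real argument,
\[
H(x)=\int_0^1\frac{1-u^x}{1-u}\,du,\qquad 0\le x\le1,
\]
which satisfies $H(1)=1$ and $H(x)\sim\frac{\pi^2}{6}x$ as $x\to0$. Write $d_G$ for the shortest path metric of $G$. A tree \emph{dominates} $G$ if it contains the vertices of $G$, possibly with others, and shortens no distance. Our main result is the following.

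\begin{theorem}\label{thm:home}
For every $D\ge3$ and $\eps>0$ there are weighted graphs $G=(V,E)$, with $n=|V|$ arbitrarily large, with the following property. If a tree $T$ dominates $G$, and $M\subseteq V$ satisfies $d_T(x,v)\le D\cdot d_G(x,v)$ for all $x\in M$ and $v\in V$, then
\[
|M|\le n^{1-H(4/(D+1))+\eps}.
\]
Consequently, every Ramsey tree cover of $G$ with stretch $D$ has at least $n^{H(4/(D+1))-\eps}$ trees.
\end{theorem}

It follows that, for $k>1$, Ramsey tree covers of size $n^{1/k+o(1)}$ need stretch at least $\frac{2\pi^2}{3}k-5\approx6.58k$. This holds in particular for Ramsey spanning trees. With Steiner points, stretch $4ek+1\approx10.87k$ is achievable (Observation~\ref{obs:upper}).

\paragraph{Ordinary Tree Covers.}
The authors of \cite{ACEFN18} also raised the weaker problem in which each \emph{pair} of vertices needs a good spanning tree. Elkin and Shabat \cite{ES26} recently solved it with stretch $2k+\eps$ and $O(kn^{1/k}\log^2n/\eps)$ trees, which is nearly optimal under the girth conjecture. We determine the exponent of this problem for every constant stretch, with no conjecture.

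\begin{theorem}\label{thm:plain}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item Every weighted $n$-vertex graph has a cover by $O(kn^{1/k}\log n)$ spanning trees with stretch $2k-1$.
\item There are unweighted $n$-vertex graphs, with $n$ arbitrarily large, for which every cover by spanning trees with stretch less than $2k+1$ has $\Omega_k(n^{1/k})$ trees.
\end{enumerate}
\end{theorem}

The first part is the sampling argument of Das Sarma et al.\ \cite{DGNP10}, a variant of Thorup and Zwick \cite{TZ05}, read as a statement about forests. We claim no novelty for that argument. The second part uses graphs of Conlon \cite{Con19} in place of graphs of high girth.

Together, the two theorems measure the price of home trees. At stretch $3$, ordinary covers have size $\tilde\Theta(\sqrt n)$, while Ramsey covers need $n^{1-o(1)}$ trees. At stretch $7$ the corresponding sizes are $\tilde\Theta(n^{1/4})$ and more than $n^{0.61}$.

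\paragraph{The Metric Ramsey Exponent.}
Let $\theta^*(D)$ be the supremum of all $\theta$ such that every sufficiently large $n$-point metric space has a subset of size $n^\theta$ that embeds into an ultrametric with distortion $D$. Naor and Tao \cite{NT12} proved $\theta^*(D)\ge1-2e/D$. They asked for the value of $\limsup_{D\to\infty}D(1-\theta^*(D))$, and whether $\theta^*(D)\to0$ as $D$ decreases to $2$.

\begin{theorem}\label{thm:subset}
For every $D\ge2$ and $\eps>0$ there are $n$-point metric spaces, with $n$ arbitrarily large, in which every subset that embeds into a tree metric with distortion $D$ has at most $n^{1-H(2/D)+\eps}$ points. In particular, $\theta^*(D)\le1-H(2/D)$.
\end{theorem}

Thus
\[
3.28<\frac{\pi^2}{3}\le\liminf_{D\to\infty}D(1-\theta^*(D))\le\limsup_{D\to\infty}D(1-\theta^*(D))\le2e<5.44 .
\]
Since $H(1)=1$, the theorem also answers the second question affirmatively.

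We do not determine the exact constant. A factor of $6e/\pi^2<1.66$ remains, both here and in Theorem~\ref{thm:home}. Our lower bounds are for fixed $D$ and $n\to\infty$, and they do not cover embeddings into Hilbert space.

\paragraph{Techniques.}
The points of our space are words over a large alphabet, and changing a set $A$ of coordinates costs $\phi(A)$, for a subadditive function $\phi$. We keep only the words that form cliques in a random graph. Among words that vary freely on $A$, some pairs are then at distance $\phi(A)$ and others are at distance at least $2\phi(A)$. This extends to many coordinates the random metrics with distances $1$ and $2$ used in \cite{BLMN05}.

An ultrametric on a set $S$ of words gives each word a chain of coordinate sets, namely the coordinates that vary freely in its ancestor clusters. Suppose a set $B$ of coordinates meets every member $U$ of this chain in a set much cheaper than $U$. We show that erasing $B$ loses almost no information about the words with this chain. As in the Singleton bound for codes, this limits the size of $S$.

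It remains to design $\phi$ so that \emph{every} chain admits a large $B$. An additive $\phi$ gives only the constant $2$ in place of $\pi^2/3$. Our main idea is to let the coordinates themselves be the points of a high-dimensional grid, and to let $\phi(A)$ be minus the logarithm of the fraction of the grid left outside the down-closure of $A$. Harris' inequality makes $\phi$ subadditive. Any chain is nearly independent of some direction of the grid, and cutting along that direction produces $B$.

\subsection{Applications}

\paragraph{Routing on Home Trees.}
The scheme of \cite{ACEFN18} keeps one table per tree and sends each packet along the home tree of its destination. By Theorem~\ref{thm:home}, no choice of $n^{1/k+o(1)}$ trees gives this scheme stretch below $\frac{2\pi^2}{3}k-5$. For every $k>1$ this is worse than the stretch $4k-5$ that Thorup and Zwick \cite{TZ01} obtain with longer labels.

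\paragraph{Almost-Ramsey Covers.}
Elkin and Shabat \cite{ES26} relax the Ramsey property by giving a vertex one home tree for each distance scale. They achieve stretch $4k+\eps$ with $\tilde O(n^{1/k})$ trees. Theorem~\ref{thm:home} shows that, for $k\ge2$ and small $\eps$, this trade-off is impossible with a single home tree. Appendix~\ref{sec:table} summarizes the bounds.

\subsection{Organization}
Section~\ref{sec:cost} constructs the function $\phi$. Section~\ref{sec:ramsey} turns it into a graph and proves Theorems~\ref{thm:home} and~\ref{thm:subset}. Section~\ref{sec:plain} proves Theorem~\ref{thm:plain} and is independent of the other two.

\section{Preliminaries}

Graphs are connected and undirected, with positive edge weights. A tree $T$ with nonnegative edge lengths \emph{dominates} a set $V'$ of vertices of $G$ if $V'\subseteq V(T)$ and $d_T\ge d_G$ on $V'$. A \emph{tree cover} with stretch $D$ is a family of trees dominating $G$, such that every pair $u,v$ has $d_T(u,v)\le D\cdot d_G(u,v)$ in some tree $T$. It is \emph{Ramsey} if $T$ can be chosen as a function of $u$ alone.

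An \emph{ultrametric} is a metric $\rho$ with $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$. Thus ``$\rho(x,y)\le R$'' is an equivalence relation for each $R\ge0$. Every finite ultrametric is the metric on the leaves of a tree.

Expanding $1/(1-u)$ gives $H(x)=\sum_{j\ge1}\frac{x}{j(j+x)}$. So $H$ is continuous and increasing, and
\begin{equation}\label{eq:H}
\frac{\pi^2}{6}\cdot\frac{x}{1+x}\le H(x)\le\frac{\pi^2}{6}\,x .
\end{equation}
The explicit constants in the introduction follow from the left inequality. We use two classical facts.

\begin{fact}[\cite{Har60,FKG71}]\label{fact:harris}
Let $\mu$ be the uniform measure on $[r]^N$, ordered coordinatewise. If $F$ and $F'$ are upward closed, then $\mu(F\cap F')\ge\mu(F)\mu(F')$.
\end{fact}

\begin{fact}[\cite{ER60}]\label{fact:sunflower}
For $s\ge2$, every family of more than $m!(s-1)^m$ sets of size $m$ contains $s$ sets whose pairwise intersections are all equal.
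\end{fact}

\section{Cost Functions}\label{sec:cost}

\begin{definition}
A \emph{cost function} on a finite set $\Omega$ is a map $\phi:2^\Omega\to[0,\infty)$ that vanishes only on $\emptyset$, is monotone under inclusion, and satisfies $\phi(A\cup A')\le\phi(A)+\phi(A')$. A \emph{chain} is a family of subsets of $\Omega$ that is totally ordered by inclusion.
\end{definition}

\begin{lemma}\label{lem:harris}
For every $\delta\in(0,1)$ and $\eta>0$ there is a cost function $\phi$ on a finite set $\Omega$ with the following property. For every chain $\mathcal C$ there is a set $B\subseteq\Omega$ such that
\[
|B|\ge(H(\delta)-\eta)|\Omega|\qquad\text{and}\qquad\phi(B\cap U)\le\delta\,\phi(U)\quad\text{for all }U\in\mathcal C .
\]
\end{lemma}

\begin{proof}
Let $r$ be a large integer and $N=r^5$. Let $Q=[r]^N$, with the coordinatewise order and the uniform measure $\mu$. Let $\Omega$ be $Q$ without its top element. For $A\subseteq\Omega$, let $A^\downarrow$ be the set of points of $Q$ that are less than or equal to some point of $A$, and define
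\[
h(A)=1-\mu(A^\downarrow)\in(0,1],\qquad\phi(A)=-\ln h(A).
\]
The complement of $(A\cup A')^\downarrow$ is the intersection of the complements of $A^\downarrow$ and $A'^\downarrow$, and both are upward closed. Fact~\ref{fact:harris} gives $h(A\cup A')\ge h(A)h(A')$. Hence $\phi$ is a cost function.

Fix a chain $\mathcal C$. Put $F_0=Q$. For $1\le i\le r-1$, let $F_i$ be the union of the sets $U^\downarrow$ over all $U\in\mathcal C$ with $h(U)\ge i/r$. These sets are downward closed, and $F_0\supseteq F_1\supseteq\cdots\supseteq F_{r-1}$. Since $\mathcal C$ is a chain, each union is empty or equals one of its terms. Therefore
\begin{equation}\label{eq:F}
\mu(F_i)\le1-i/r .
\end{equation}
Let $c(\omega)=\max\{i:\omega\in F_i\}$, so that $F_i=\{c\ge i\}$.

Take $\omega\in Q$ uniformly at random. Its coordinates are independent, so the mutual informations satisfy $\sum_{j=1}^N I(\omega_j;c)\le I(\omega;c)\le\ln r$. Fix $j$ with $I(\omega_j;c)\le(\ln r)/N$. By Pinsker's inequality, the total variation distance between the law of $(\omega_j,c)$ and the product of its marginals is at most $\sqrt{(\ln r)/(2N)}\le r^{-2}$.

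Let $g(u)=(1-u^\delta)/(1-u)$, with $g(1)=\delta$. This is the slope of a chord of the concave function $u^\delta$, so $g$ is nonincreasing on $[0,1]$, with values in $[\delta,1]$. For $0\le i\le r-1$ set
\[
z_i=\frac{1-\left(\frac{i+1}{r}\right)^\delta}{1-\frac ir}=g\Big(\frac{i+1}{r}\Big)\Big(1-\frac1{r-i}\Big).
\]
The numbers $z_i$ lie in $[0,1]$ and are nonincreasing in $i$. Their average tends to $\int_0^1g=H(\delta)$ as $r\to\infty$. Define
\[
B=\{\omega\in Q:\ \omega_j\le r z_{c(\omega)}-1\}.
\]
This set does not contain the top element, so $B\subseteq\Omega$.

We first bound its size. By \eqref{eq:F}, $c$ is stochastically dominated by the uniform distribution on $\{0,\dots,r-1\}$. As $z_i$ is nonincreasing,
\[
\frac{|B|}{|\Omega|}\ge\mu(B)\ge\mathbb E[z_c]-\frac2r-\frac1{r^2}\ge\frac1r\sum_{i=0}^{r-1}z_i-\frac3r .
\]
This is at least $H(\delta)-\eta$ once $r$ is large in terms of $\delta$ and $\eta$.

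Now let $U\in\mathcal C$ be nonempty, and put $i=\lfloor r\,h(U)\rfloor\le r-1$. Then $U\subseteq F_i$, so every $\omega\in U$ has $z_{c(\omega)}\le z_i$. Thus $B\cap U$ is contained in the downward closed set
\[
W=F_i\cap\{\omega:\omega_j\le rz_i-1\}.
\]
If $W$ is empty, then $\phi(B\cap U)=0$. Otherwise, using $1-i/r\ge1/r$ and $h(U)\le(i+1)/r$,
\[
\mu(W)\le\Big(1-\frac ir\Big)\Big(z_i-\frac1r\Big)+\frac1{r^2}\le\Big(1-\frac ir\Big)z_i=1-\Big(\frac{i+1}{r}\Big)^\delta\le1-h(U)^\delta .
\]
Hence $h(B\cap U)\ge h(U)^\delta$, which means $\phi(B\cap U)\le\delta\phi(U)$.
\end{proof}

For Theorem~\ref{thm:home} we need the cheap sets to split into two halves of about equal cost. Given a cost function $\phi$, define
\[
\psi(A)=2\min_{A=A_1\cup A_2}\max\{\phi(A_1),\phi(A_2)\}.
\]
The function $\psi$ is monotone, and $\psi\ge\phi$ by subadditivity.

\begin{lemma}\label{lem:balanced}
For every $\delta\in(0,1)$ and $\eta>0$ there is a cost function $\phi$ on a finite set $\Omega$ with the following property. For every chain $\mathcal C$ there is a set $B\subseteq\Omega$ such that
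\[
|B|\ge(H(\delta)-\eta)|\Omega|\qquad\text{and}\qquad\psi(B\cap U)\le\delta\,\phi(U)\quad\text{for all }U\in\mathcal C .
\]
\end{lemma}

\begin{proof}
Choose $\delta_0\in(0,\delta)$ with $H(\delta_0)\ge H(\delta)-\eta/3$. Let $(\Omega_0,\phi_0)$ be given by Lemma~\ref{lem:harris} for $\delta_0$ and $\eta/3$. Let $\Lambda_0=\phi_0(\Omega_0)$, and let $\lambda_0>0$ be the least cost of a singleton. Let $\Omega$ consist of $K$ disjoint copies of $\Omega_0$, and let $\phi(A)$ be the sum of the $\phi_0$-costs of the parts of $A$ in the copies. This is a cost function.

Given $\mathcal C$, apply Lemma~\ref{lem:harris} to its trace on each copy, and let $B'$ be the union of the resulting sets. Then $|B'|\ge(H(\delta)-2\eta/3)|\Omega|$, and $\phi(B'\cap U)\le\delta_0\phi(U)$ for all $U\in\mathcal C$. Distribute the $K$ parts of $B'\cap U$ between two groups, always adding to the cheaper group. The two final costs differ by at most $\Lambda_0$, so
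\[
\psi(B'\cap U)\le\delta_0\phi(U)+\Lambda_0 .
\]
This is at most $\delta\phi(U)$ whenever $\phi(U)\ge L:=\Lambda_0/(\delta-\delta_0)$.

Let $U_0$ be the largest member of $\mathcal C$ of cost less than $L$, or $\emptyset$ if there is none. It meets at most $L/\lambda_0$ copies, so $|U_0|\le\eta|\Omega|/3$ if we take $K\ge3L/(\eta\lambda_0)$. The set $B=B'\setminus U_0$ is disjoint from all members of cost less than $L$, and so it has the required properties.
\end{proof}

\section{Lower Bounds for Ramsey Trees}\label{sec:ramsey}

Fix $\delta\in(0,1)$ and $\eta>0$, and take $\Omega,\phi,\psi$ from Lemma~\ref{lem:balanced}. Put
\[
m=|\Omega|,\qquad\lambda=\min_{a\in\Omega}\phi(\{a\}),\qquad\Lambda=2\phi(\Omega).
\]
Throughout this section these are constants, and the alphabet size $q$ tends to infinity. Let $\kappa=\lceil\ln^2q\rceil$.

\subsection{The Graph}

Identify a word $x\in[q]^\Omega$ with the $m$-element set $\{(a,x_a):a\in\Omega\}\subseteq\Omega\times[q]$. We use an auxiliary graph $\Gamma$ on $\Omega\times[q]$. Two disjoint sets of its vertices are \emph{joined} if all pairs between them are edges, and \emph{unjoined} if none are.

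\begin{lemma}\label{lem:gamma}
For all large $q$ there is a graph $\Gamma$ on $\Omega\times[q]$ such that:
\begin{enumerate}
\item[(a)] At least $2^{-m^2}q^m$ words are cliques of $\Gamma$.
\item[(b)] For any pairwise disjoint nonempty vertex sets $P_1,\dots,P_\kappa,P'_1,\dots,P'_\kappa$, each of size at most $m$, some pair $(P_i,P'_j)$ is joined and some pair $(P_i,P'_j)$ is unjoined.
\end{enumerate}
\end{lemma}

\begin{proof}
Make each pair of vertices an edge independently with probability $1/2$. The fraction of words that are cliques lies in $[0,1]$ and has mean $p=2^{-\binom m2}$. It is therefore at least $p/2\ge2^{-m^2}$ with probability at least $p/2$.

For a fixed choice of sets in (b), the $\kappa^2$ pairs $(P_i,P'_j)$ involve disjoint sets of potential edges. Each pair is joined with probability at least $2^{-m^2}$, and likewise for unjoined. So (b) fails with probability at most $2(mq)^{2m\kappa}\exp(-2^{-m^2}\kappa^2)$, which tends to $0$.
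\end{proof}

Let $V$ be the set of words that are cliques of $\Gamma$, so $n=|V|=\Theta(q^m)$. For $x,y\in V$, let $\Delta(x,y)\subseteq\Omega$ be the set of coordinates where they differ. Call distinct $x,y$ \emph{near} if $x\setminus y$ and $y\setminus x$ are joined, or equivalently, if $x\cup y$ is a clique. Call them \emph{far} if $x\setminus y$ and $y\setminus x$ are unjoined.

Our graph $G$ is the complete graph on $V$. A near pair has weight $\phi(\Delta(x,y))$, and every other pair has weight $\Lambda$. Write $d=d_G$. All nonzero distances lie in $[\lambda,\Lambda]$.

\begin{claim}\label{claim:dist}
Let $x,y\in V$ be distinct, and let $A=\Delta(x,y)$.
\begin{enumerate}
\item[(i)] If $x,y$ are near, then some $z\in V$ has $d(x,z),d(y,z)\le\psi(A)/2$. In particular, $d(x,y)\le\psi(A)$.
\item[(ii)] If $x,y$ are far, then $d(x,y)\ge2\phi(A)$.
\end{enumerate}
\end{claim}

\begin{proof}
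For (i), take a partition $A=A_1\cup A_2$ attaining $\psi(A)$. Let $z$ agree with $y$ on $A_1$ and with $x$ elsewhere. Since $z$ is contained in the clique $x\cup y$, it belongs to $V$, and it is near or equal to each of $x$ and $y$. Moreover, $\Delta(x,z)=A_1$ and $\Delta(y,z)=A_2$.

For (ii), consider a path $x=z_0,z_1,\dots,z_t=y$. If some step is not a near pair, the path has length at least $\Lambda\ge2\phi(A)$. Otherwise, let $i\ge1$ be the first index for which $z_i$ is disjoint from $x\setminus y$. The clique $z_{i-1}\cup z_i$ contains a vertex of $x\setminus y$, so it contains no vertex of $y\setminus x$. Thus $z_i$ differs from both $x$ and $y$ in every coordinate of $A$. Each such coordinate changes at some step between $x$ and $z_i$, and again at some step between $z_i$ and $y$. By monotonicity and subadditivity of $\phi$, both parts of the path have length at least $\phi(A)$.
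\end{proof}

For nonempty $U\subseteq\Omega$, a \emph{$U$-sunflower} is a subset of $V$ whose words agree outside $U$ and have pairwise distinct values in each coordinate of $U$. Lemma~\ref{lem:gamma}(b), applied to the restrictions of these words to $U$, gives the following.

\begin{observation}\label{obs:pairs}
Between any two disjoint sets of $\kappa$ words in a $U$-sunflower there is a near pair, and there is a far pair.
\end{observation}

\subsection{Bounding Ultrametric Subsets}

\begin{lemma}\label{lem:singleton}
Let $0<\alpha<2/\delta$. Suppose that $S\subseteq V$ carries an ultrametric $\rho\ge d$ such that $\rho(x,y)\le\alpha\,\psi(\Delta(x,y))$ for every near pair $x,y\in S$. Then
\[
|S|\le C\,\kappa^m\,q^{(1-H(\delta)+\eta)m},
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Put $s_i=2\kappa\,m^{m-i}$ for $0\le i\le m$. Say that $x\in S$ is \emph{$(U,R)$-rich} if $U=\emptyset$, or if $S$ contains a $U$-sunflower of $s_{|U|}$ words that agree with $x$ outside $U$ and are all within $\rho$-distance $R$ of $x$. Such a sunflower has $\rho$-diameter at most $R$, and it contains a far pair by Observation~\ref{obs:pairs}. Since $\rho\ge d$, Claim~\ref{claim:dist}(ii) shows that
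\begin{equation}\label{eq:rich}
x\text{ is $(U,R)$-rich}\quad\Longrightarrow\quad\phi(U)\le R/2 .
\end{equation}

Let $R_1<\dots<R_p$ be the values of $\alpha\psi(A)$ for nonempty $A\subseteq\Omega$, so $p<2^m$. We assign a chain to each $x\in S$. Start with $U_0(x)=\emptyset$. Among the supersets $U$ of $U_{i-1}(x)$ for which $x$ is $(U,R_i)$-rich, let $U_i(x)$ be one that is maximal under inclusion. Such a set exists, because $U_{i-1}(x)$ itself qualifies.

There are at most $(p+1)^m\le2^{m^2}$ possible sequences. Fix the most popular one, $U_1\subseteq\dots\subseteq U_p$, and let $B$ be the set that Lemma~\ref{lem:balanced} provides for this chain. Among the words with this sequence, let $S'$ be a largest group that agree on $\Omega\setminus B$. Then
\[
|S|\le2^{m^2}q^{m-|B|}\,|S'| .
\]
It suffices to prove that $|S'|\le m!(s_0+\kappa)^m$.

Suppose not. By Fact~\ref{fact:sunflower}, $S'$ contains an $A$-sunflower $P$ of $s_0+\kappa\ge3\kappa$ words, for some nonempty $A$. Necessarily $A\subseteq B$. Let $i$ be the index with $R_i=\alpha\psi(A)$, and partition $P$ by the equivalence relation $\rho\le R_i$. By assumption, no near pair has its words in different classes.

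We claim that some class $P'$ has more than $s_0$ words. Otherwise the classes can be split into two groups of at least $\kappa$ words each. Indeed, if some class has at least $\kappa$ words, take it as one group. If not, add classes to a group until it first has at least $\kappa$ words, at which point it has fewer than $2\kappa$. Either split contradicts Observation~\ref{obs:pairs}.

Next we show that $A\subseteq U_i$. Assume otherwise. Put $U'=U_i\cup A$ and $s=s_{|U'|}$, and pick distinct words $x^1,\dots,x^s\in P'$. If $U_i=\emptyset$, set $y^a=x^a$ for each $a$. Otherwise, choose $y^1,\dots,y^s$ in turn. Take $y^a$ from the sunflower witnessing that $x^a$ is $(U_i,R_i)$-rich, so that it differs from each earlier $y^b$ in every coordinate of $U_i$. This is possible, since each earlier word excludes at most $m$ members of that sunflower, and $m(s-1)<s_{|U_i|}$.

The words $y^a$ have distinct values in every coordinate of $U_i$. They also have distinct values in every coordinate of $A\setminus U_i$, where $y^a$ agrees with $x^a$. Outside $U'$ they all agree with $x^1$. Finally,
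\[
\rho(y^a,x^1)\le\max\{\rho(y^a,x^a),\rho(x^a,x^1)\}\le R_i .
\]
So $x^1$ is $(U',R_i)$-rich, contradicting the maximality of $U_i$.

We conclude that $A\subseteq B\cap U_i$. By the choice of $B$ and by \eqref{eq:rich},
\[
\psi(A)\le\psi(B\cap U_i)\le\delta\,\phi(U_i)\le\frac{\delta R_i}{2}=\frac{\alpha\delta}{2}\,\psi(A)<\psi(A),
\]
which is a contradiction.
\end{proof}

\subsection{From Trees to Ultrametrics}

Since the diameter of $G$ is bounded, a tree can be replaced by an ultrametric on a constant fraction of the points. The third point $z$ in the next lemma is what lets us use the stretch guarantee toward vertices outside $M$.

\begin{lemma}\label{lem:tree}
Let $\emptyset\ne M\subseteq V'\subseteq V$ and $\xi>0$. Let $T$ be a tree that dominates $V'$ and satisfies $d_T\le D\cdot d$ on $M\times M$. There is a set $S\subseteq M$ with $|S|\ge c|M|$, where $c>0$ depends only on $D,\Lambda,\xi$, and an ultrametric $\rho\ge d$ on $S$, such that for all $x,y\in S$ and $z\in V'$,
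\begin{equation}\label{eq:tree}
\rho(x,y)\le d(x,z)+\max\{d_T(x,z),d_T(y,z)\}+4\xi .
\end{equation}
\end{lemma}

\begin{proof}
Root $T$ at a point of $M$, and let depth mean distance from the root. All points of $M$ have depth at most $D\Lambda$. Put $J=\lfloor D\Lambda/\xi\rfloor+1$. Some set $M'\subseteq M$ of size at least $|M|/J$ has all its depths in an interval of length $\xi$.

For $0\le j\le J$ and $x,y\in M'$, write $x\sim_jy$ if $x=y$ or if their lowest common ancestor has depth at least $j\xi$. These are successively finer equivalence relations. The relation $\sim_0$ has a single class, and $\sim_J$ is equality. Let $e_j(x)$ be $\max\{d(x,w):w\sim_jx\}$, rounded up to a multiple of $\xi$. There are at most $(\Lambda/\xi+2)^{J+1}$ possible vectors $(e_0(x),\dots,e_J(x))$. Let $S\subseteq M'$ consist of the points with the most popular vector $(e_0,\dots,e_J)$.

Define $\rho(x,y)=e_j$, where $j$ is the largest index with $x\sim_jy$. As $e_0\ge\dots\ge e_J=0$, this is an ultrametric, and $\rho\ge d$ by the definition of $e_j$.

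Let $x,y\in S$ be distinct, with $j$ as above. Their lowest common ancestor $v$ has depth in $[j\xi,(j+1)\xi)$. Every $w\sim_jx$ has a common ancestor with $v$ at depth at least $j\xi$. So for each $u\in\{x,y\}$,
\[
d_T(w,v)\le\depth(w)+\depth(v)-2j\xi\le\depth(u)-\depth(v)+3\xi=d_T(u,v)+3\xi .
\]
Let $z\in V'$. Since $v$ lies on the tree path from $x$ to $y$, it lies on the tree path from $z$ to some $u\in\{x,y\}$. For this $u$,
\[
d(w,z)\le d_T(w,v)+d_T(v,z)\le d_T(u,z)+3\xi .
\]
Thus $d(x,w)\le d(x,z)+d_T(u,z)+3\xi$ for every $w\sim_jx$. Rounding up costs at most another $\xi$, which proves \eqref{eq:tree}.
\end{proof}

\subsection{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorems~\ref{thm:home} and~\ref{thm:subset}]
Set $\beta=(D+1)/2$ for Theorem~\ref{thm:home}, and $\beta=D$ for Theorem~\ref{thm:subset}. In both cases $\beta\ge2$, and we must show that $|M|\le n^{1-H(2/\beta)+\eps}$. Choose $\alpha>\beta$ and $\delta\in(0,2/\alpha)$ with $H(\delta)\ge H(2/\beta)-\eps/3$, and let $\eta=\eps/3$. Construct $G$ with these parameters, and put $\xi=(\alpha-\beta)\lambda/4$.

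For Theorem~\ref{thm:home}, let $T$ and $M$ be as in the statement, and apply Lemma~\ref{lem:tree} with $V'=V$. Let $x,y\in S$ be near, with $A=\Delta(x,y)$, and take $z$ from Claim~\ref{claim:dist}(i). Since $x,y\in M$, inequality \eqref{eq:tree} gives
\[
\rho(x,y)\le(1+D)\frac{\psi(A)}2+4\xi=\beta\,\psi(A)+4\xi .
\]

For Theorem~\ref{thm:subset}, the metric space is $(V,d)$. Suppose $M\subseteq V$ embeds into a tree $T$ with distortion $D$. After scaling, $d\le d_T\le D\cdot d$ on $M$. Apply Lemma~\ref{lem:tree} with $V'=M$. For a near pair $x,y\in S$ with $A=\Delta(x,y)$, take $z=x$ in \eqref{eq:tree} to obtain
\[
\rho(x,y)\le D\cdot d(x,y)+4\xi\le\beta\,\psi(A)+4\xi .
\]

In both cases $\rho(x,y)\le\alpha\psi(A)$, because $\psi(A)\ge\lambda$. Lemma~\ref{lem:singleton} now gives
\[
|M|=O(|S|)=O\Big(q^{(1-H(2/\beta)+2\eps/3)m}\,\ln^{2m}q\Big),
\]
with constants independent of $q$. As $n=\Theta(q^m)$, this is at most $n^{1-H(2/\beta)+\eps}$ for large $q$.

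Finally, in a Ramsey tree cover, the vertices that share a home tree form a set $M$ as in Theorem~\ref{thm:home}. This gives the bound on the number of trees.
\end{proof}

For comparison, we record the upper bound quoted in the introduction. It combines \cite{NT12} with the nearest-point extension idea of \cite{MN07}.

\begin{observation}\label{obs:upper}
For $k\ge1$, every weighted $n$-vertex graph has a Ramsey tree cover, with Steiner points, of size $O(kn^{1/k})$ and stretch $4ek+1$.
\end{observation}

\begin{proof}
Let $Y$ be the set of vertices that have no home tree yet. By \cite{NT12}, some $S\subseteq Y$ with $|S|\ge|Y|^{1-1/k}$ has an ultrametric $\rho$ with $d_G\le\rho\le2ek\cdot d_G$. Realize $\rho$ by a tree. Attach each other vertex $v$ to a nearest point $p(v)\in S$ by an edge of length $d_G(v,p(v))$. The resulting tree $T$ dominates $G$. For $x\in S$ we have $d_G(v,p(v))\le d_G(x,v)$ and $d_G(x,p(v))\le2d_G(x,v)$, so $d_T(x,v)\le(4ek+1)d_G(x,v)$. Make $T$ the home tree of $S$ and repeat. Every $O(|Y|^{1/k})$ rounds halve $|Y|$, so there are $O(kn^{1/k})$ rounds in total.
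\end{proof}

\section{Ordinary Tree Covers}\label{sec:plain}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:plain}, part 1]
For each $i=1,\dots,k$, repeat the following $\lceil2e\,n^{1/k}\ln n\rceil$ times. Sample each vertex independently with probability $p_i=n^{-i/k}$. Take a shortest path forest connecting every vertex to a nearest sampled vertex, and extend it to a spanning tree. If the sample is empty, take any spanning tree.

Fix distinct $u,v$, and let $t=d_G(u,v)$. Put $L_0=\{u\}$. For $i\ge1$, let $L_i$ be the set of vertices within distance $it$ of $u$ or of $v$. Take the least $i\ge1$ with $|L_i|\le n^{i/k}$. Then $i\le k$ and $|L_{i-1}|\ge n^{(i-1)/k}$.

In one sample with rate $p_i$, consider the event that exactly one vertex $w$ of $L_i$ is sampled, and that $w\in L_{i-1}$. Its probability is
\[
|L_{i-1}|\,p_i(1-p_i)^{|L_i|-1}\ge n^{-1/k}/e .
\]
When it occurs, $w$ is within distance $(i-1)t$ of one of $u,v$, and within distance $it$ of both. All other sampled vertices are farther than $it$ from both. So $u$ and $v$ are both connected to $w$ by shortest paths, and their distance in the tree is at most $(2i-1)t$. The pair fails in all repetitions with probability at most $n^{-2}$, and a union bound over the pairs completes the proof.
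\end{proof}

\subsection{The Lower Bound}

\begin{fact}[\cite{Con19}]\label{fact:conlon}
For every integer $k\ge2$ there is an integer $\ell$ such that, for all large $N$, some $N$-vertex graph has $\Omega_k(N^{1+1/k})$ edges and at most $\ell$ paths of length $k$ between any two vertices.
\end{fact}

For $k=1$ the same holds with $\ell=1$, by taking the complete graph.

\begin{proof}[Proof of Theorem~\ref{thm:plain}, part 2]
The graph of Fact~\ref{fact:conlon} has a connected bipartite subgraph $G$ of minimum degree $\Omega_k(N^{1/k})$. Let $n\le N$ be its number of vertices. Then $n\to\infty$ with $N$, and $G$ has $\Omega_k(n^{1+1/k})$ edges.

For large $N$ and every $1\le j\le k$, any two vertices of $G$ are joined by at most $\ell$ paths of length $j$. Indeed, given $\ell+1$ such paths, the large minimum degree lets us extend all of them by one common path of length $k-j$ through new vertices, contradicting Fact~\ref{fact:conlon}.

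Hence a vertex at distance $j\le k$ from a vertex $w$ has at most $\ell$ neighbors at distance $j-1$ from $w$. As $G$ is bipartite, the distances from $w$ to the endpoints of any edge differ by exactly $1$. Charging each edge to its farther endpoint, we see that every set $Z$ within distance $k$ of $w$ spans at most $\ell|Z|$ edges.

Let $T$ be a rooted spanning tree of $G$. For each vertex $w$, let $Z_w$ consist of the descendants $u$ of $w$, including $w$ itself, with $d_T(u,w)\le2k$ and $d_G(u,w)\le k$. Each vertex lies in at most $2k+1$ of these sets.

Suppose that an edge $\{u,v\}$ of $G$ has $d_T(u,v)<2k+1$, and let $w$ be the lowest common ancestor of $u$ and $v$. Then $d_G(u,w)+d_G(v,w)\le d_T(u,v)\le2k$, and the two terms on the left differ by $1$. So both are at most $k$, and $u,v\in Z_w$. Therefore $T$ has stretch less than $2k+1$ on at most
\[
\sum_w\ell|Z_w|\le\ell(2k+1)n
\]
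edges of $G$. Serving all the edges requires $\Omega_k(n^{1/k})$ trees.
\end{proof}

\begin{thebibliography}{ACEFN18}

\bibitem[ACEFN18]{ACEFN18}
I.~Abraham, S.~Chechik, M.~Elkin, A.~Filtser, and O.~Neiman.
Ramsey spanning trees and their applications.
In \emph{SODA}, 2018. arXiv:1707.08769.

\bibitem[BFM86]{BFM86}
J.~Bourgain, T.~Figiel, and V.~Milman.
On Hilbertian subsets of finite metric spaces.
\emph{Israel J. Math.}, 55, 1986.

\bibitem[BFN22]{BFN22}
Y.~Bartal, O.~N. Fandina, and O.~Neiman.
Covering metric spaces by few trees.
\emph{J. Comput. System Sci.}, 130, 2022.

\bibitem[BLMN05]{BLMN05}
Y.~Bartal, N.~Linial, M.~Mendel, and A.~Naor.
On metric Ramsey-type phenomena.
\emph{Ann. of Math.}, 162(2):643--709, 2005.

\bibitem[Con19]{Con19}
D.~Conlon.
Graphs with few paths of prescribed length between any two vertices.
\emph{Bull. Lond. Math. Soc.}, 51, 2019.

\bibitem[DGNP10]{DGNP10}
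A.~Das~Sarma, S.~Gollapudi, M.~Najork, and R.~Panigrahy.
A sketch-based distance oracle for web-scale graphs.
In \emph{WSDM}, 2010.

\bibitem[ER60]{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35, 1960.

\bibitem[ES26]{ES26}
M.~Elkin and I.~Shabat.
Near-optimal almost-Ramsey spanning tree covers, via layered clusterings.
arXiv:2612.01837, 2026.

\bibitem[FKG71]{FKG71}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre.
Correlation inequalities on some partially ordered sets.
\emph{Comm. Math. Phys.}, 22, 1971.

\bibitem[Har60]{Har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56, 1960.

\bibitem[MN07]{MN07}
M.~Mendel and A.~Naor.
Ramsey partitions and proximity data structures.
\emph{J. Eur. Math. Soc.}, 9, 2007.

\bibitem[NT12]{NT12}
A.~Naor and T.~Tao.
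Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem.
\emph{Israel J. Math.}, 192, 2012. arXiv:1003.4013.

\bibitem[TZ01]{TZ01}
M.~Thorup and U.~Zwick.
Compact routing schemes.
In \emph{SPAA}, 2001.

\bibitem[TZ05]{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\end{thebibliography}

\appendix
\section{Table of Tree Covers}\label{sec:table}

The lower bounds below are for fixed integers $k\ge2$, and neither uses the girth conjecture.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Cover} & \textbf{Stretch} & \textbf{Number of trees} & \textbf{Source}\\
\hline
\multicolumn{4}{|l|}{\emph{Upper bounds}}\\
\hline
Ramsey, spanning & $O(k\log\log n)$ & $O(kn^{1/k})$ & \cite{ACEFN18}\\
Ramsey, Steiner & $4ek+1$ & $O(kn^{1/k})$ & \cite{NT12}, Obs.~\ref{obs:upper}\\
Almost-Ramsey, spanning & $4k+\eps$ & $O(k^2n^{1/k}\log n/\eps)$ & \cite{ES26}\\
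Ordinary, spanning & $2k+\eps$ & $O(kn^{1/k}\log^2n/\eps)$ & \cite{ES26}\\
Ordinary, spanning & $2k-1$ & $O(kn^{1/k}\log n)$ & \cite{DGNP10}, Thm.~\ref{thm:plain}\\
\hline
\multicolumn{4}{|l|}{\emph{Lower bounds}}\\
\hline
Ordinary, spanning & $<2k+1$ & $\Omega_k(n^{1/k})$ & Theorem~\ref{thm:plain}\\
Ramsey, any trees & $<\frac{2\pi^2}{3}k-5$ & $n^{1/k+\Omega(1)}$ & Theorem~\ref{thm:home}\\
\hline
\end{tabular}
\end{center}

\end{document}
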